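\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gym}{g_{\rm YM}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\BJ}{\mathrm{J}}

\title{The Exact Coupling Relation between Plane-wave Matrix Theory and $\Ncal=4$ Super Yang-Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plane-wave matrix theory is a consistent truncation of $\Ncal=4$ Super Yang-Mills on $\R\times S^3$. The relation between the couplings of the two theories receives quantum corrections, which have been known only through four loops. In this paper we determine it to all orders of planar perturbation theory. We show that the coupling in the magnon dispersion law of the matrix model is half the endpoint of the eigenvalue distribution of its localization integral. The resulting formula reproduces the four known coefficients, gives all higher ones, and continues analytically to every positive coupling. It extends to vacua of coincident fuzzy spheres and takes an elliptic form for Super Yang-Mills on $\R\times S^2$. With the couplings so related, two-impurity $SU(2)$ states of charge $J$ have the same energy in the matrix model and in the four-dimensional theory up to $O(J^{-7})$, at every loop order.
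\end{abstract}

\section{Introduction}

The matrix model of Berenstein, Maldacena and Nastase (BMN) \cite{bmn} was proposed as a light-cone description of M-theory on the maximally supersymmetric plane wave. It is a $U(N)$ gauge quantum mechanics with lagrangian
\be\label{lag}
\begin{split}
L=\tr\Bigl[&\tfrac12(D_tX_I)^2-\tfrac12X_i^2-2X_a^2+2ig\,\varepsilon_{abc}X_aX_bX_c+\tfrac{g^2}{4}[X_I,X_J]^2\\
&-i\theta D_t\theta+\tfrac{3i}{2}\theta\Gamma_{123}\theta+g\,\theta\Gamma^I[X_I,\theta]\Bigr],
\end{split}
\ee
where $I=(a,i)$ with $a=1,2,3$ and $i=4,\ldots,9$. We have scaled the mass of the $SO(6)$ scalars to one, so that the usual mass parameter $m$ enters through $g^2=(6/m)^3$. Around the trivial vacuum the planar expansion parameter is $\Lambda=g^2N/4$.

Kim, Klose and Plefka \cite{kkp} obtained \eqref{lag} as a consistent truncation of $\Ncal=4$ Super Yang-Mills on $\R\times S^3$, with $\Lambda=\gym^2N/16\pi^2$. Under this classical relation the energies of scalar states equal the field theory scaling dimensions at one loop. At two loops they differ, even for states of large $R$-charge. A redefinition of the coupling restores the agreement in the planar $SU(2)$ sector through three loops \cite{kp}. Fischbacher, Klose and Plefka \cite{fkp} extended the redefinition to four loops in a large computer calculation and found
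\be\label{fkp}
\Lambda=h^2+\frac72h^4-11h^6+\frac{1257}{16}h^8+O(h^{10}),
\ee
where $h^2$ is the quantity to be identified with $\gym^2N/16\pi^2$.

The parameter $h$ has a meaning within the matrix model itself. Supersymmetry forces a magnon of momentum $p$ on a long single trace to have the energy \cite{b22,ay}
\be\label{disp}
\epsilon(p)=\sqrt{1+16h^2\sin^2\tfrac p2}\,,
\ee
but it does not fix the function $h(\Lambda)$. Lin and Maldacena \cite{lm} obtained the leading strong coupling behavior of this interpolating function from the dual geometries. To our knowledge neither a formula for it nor any term beyond \eqref{fkp} has been found.

We shall show that, to all orders of planar perturbation theory,
\be\label{main}
\boxed{\ \Lambda=h^2\,\bigl(A^{-1}\bigr)_{11},\qquad
A_{rs}=2\sqrt{rs}\int_0^\infty\frac{dk}{k}\,w(k)\,\BJ_r(2hk)\,\BJ_s(2hk)\ }
\ee
with $w(k)=(1-e^{-k})^2$. Here $\BJ_r$ is a Bessel function and $r,s$ run over the odd positive integers. The same formula holds around the vacuum made of $N_2$ copies of the $n$-dimensional representation of $SU(2)$, with
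\be\label{wn}
\Lambda=\frac{g^2N_2}{4n},\qquad w(k)=(1-e^{-2nk})\tanh\frac k2\,.
\ee
We prove that the series for $h^2(\Lambda)$ converges and continues to an increasing analytic function on the whole positive axis. We also show that the redefinition removes the discrepancy for two-impurity $SU(2)$ states of charge $J$ through order $J^{-6}$, at every loop order.

The dynamical input is the localization formula of Asano, Ishiki, Okada and Shimasaki \cite{aios,aist}, quoted in \eqref{loc} below. It computes protected correlators, and recent applications include \cite{ais,klp,inner,frenkel}. Our task is to extract an unprotected energy from it, and we borrow several ideas to do so. Anomalous dimensions of near-BPS operators were related to ratios of two-point functions in \cite{sz}. The orthogonalization of localized correlators comes from \cite{gerch}, and Bessel matrices of the type \eqref{main} are familiar from \cite{bes,bbghl}. Magnon energies were tied to the radius of an eigenvalue distribution in the commuting matrix approximation of \cite{bcv}. For certain superconformal theories, interpolating functions were conjectured by comparison with localization in \cite{gs,mp}.

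Section 2 expresses $h$ through the norms of half-BPS states. Section 3 computes these norms and derives \eqref{main}. Section 4 treats weak and strong coupling and the comparison with the four-dimensional theory. Supporting derivations are collected in the appendices.

\section{Magnons and half-BPS states}

We expand around the vacuum with $N=nN_2$ just described, the trivial vacuum being $n=1$. The planar limit is $N_2\to\infty$ at fixed $n$ and $\Lambda$. In this section and the next, all equations are identities between perturbation series.

Let $R_1,R_2,R_3$ be the Cartan generators of $SO(6)$ and $j$ that of $SO(3)$. The matrix $Z_A=X_{2A+2}+iX_{2A+3}$, $A=1,2,3$, carries one unit of $R_A$. We abbreviate $Z=Z_1$ and $W=Z_2$.

The lightest oscillators are six scalars of energy $1$ and eight fermions of energy $\frac32$. They are proportional to $\mathbf 1_n$ and lie in the adjoint of $U(N_2)$. All other oscillators have energy at least $2$ \cite{dsv}. The free energy of each oscillator therefore obeys
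\be\label{sector}
H_{\rm free}\ge R_1+R_2-R_3 .
\ee
Equality holds only for the lightest modes of $Z$, $W$, $Z_3^\dagger$ and of an $SO(3)$ doublet of fermions with $R=(\frac12,\frac12,-\frac12)$. We call the $j=+\frac12$ member of this doublet $\psi$.

These five oscillators generate the closed $su(2|3)$ sector. Its planar effective hamiltonian is a spin chain of finite range at each order \cite{b23}. The eigenvalue of $H-R_1$ for one impurity in an infinite string of $Z$'s has the form \eqref{disp}, and this defines $h$. The argument for \eqref{disp}, due to Beisert \cite{b22}, is recalled in appendix \ref{appdisp}.

\subsection{The twisted model}

A single magnon with $p\ne0$ does not fit on a trace. To make it a physical state we use the $\beta$-deformation of the model \cite{shimada}. Each vertex $\tr(O_1\cdots O_k)$ is multiplied by
\be\label{phase}
\exp\Bigl[\frac{ip}{2}\sum_{r<s}R(O_r)\wedge R(O_s)\Bigr],\qquad R\wedge R'=\sum_{A,B,C}\varepsilon_{ABC}R_AR'_B .
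\ee
The classical vacuum and the free spectrum do not change. Let $H_p$ be the twisted hamiltonian, and let $\epsilon_J(p)$ be the planar eigenvalue of $H_p-R_1$ on the single trace $\tr WZ^J$.

Fix an order in $\Lambda$. For large enough $J$, no planar diagram of this order winds around the trace. By Filk's theorem \cite{filk}, a planar diagram that does not wind equals its untwisted value times the phase \eqref{phase} of its external legs. If the diagram moves $W$ by $k$ sites, that phase is $e^{ikp}$, which is also the factor it acquires on a plane wave of the untwisted chain. Hence
\be\label{largeJ}
\epsilon_J(p)=\epsilon(p)\quad\text{to any given order in $\Lambda$, once $J$ is large enough.}
\ee

The twist preserves the supercharge with $R=(\frac12,\frac12,\frac12)$ and $j=-\frac12$. It is written out in appendix \ref{appQ}. On gauge invariant states it obeys
\be\label{alg}
Q_p^2=0,\qquad \{Q_p,Q_p^\dagger\}=H_p-R_1-R_2-R_3-2j\equiv\Delta_p .
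\ee
Its action on the fields we need is
\be\label{Qfields}
[Q_p,Z]=[Q_p,W]=0,\qquad \{Q_p,\psi\}=\frac{g}{\sqrt2}\bigl(e^{ip/2}ZW-e^{-ip/2}WZ\bigr).
\ee
Here $Z$, $W$ and $\psi$ are the full $N\times N$ matrices. These are exact operator identities, since a quantum mechanics of finitely many variables needs no renormalization.

\subsection{The energy as a ratio of norms}

The interacting vacuum $\ket\Omega$ is annihilated by $Q_p$ and $Q_p^\dagger$, because there are no states of free energy $\pm\frac12$. Let $\Pi$ project onto the eigenstates of $\Delta_p$ whose eigenvalues vanish as $g\to0$. It commutes with $Q_p$. For a gauge invariant polynomial $O$ in $Z,W,\psi$ we define
\be
\ket O=\Pi\,O\ket\Omega .
\ee
At $g=0$ this is the corresponding state of the lightest oscillators.

Consider two subspaces of the range of $\Pi$. The first, $\mathcal B_J$, has charges $(R;j)=(J,1,0;0)$. The second, $\mathcal F_J$, has charges $(J-\frac12,\frac12,-\frac12;\frac12)$. Both saturate \eqref{sector}. In the free theory $\Delta_p$ vanishes on $Z,W,\psi$ and equals $2$ on the other two oscillators of the sector. For $N_2>J$ the two spaces therefore have the bases
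\be
\ket{\tr(WZ^k)\,P}\quad(k\ge0),\qquad \ket{\tr(\psi Z^{k-1})\,P}\quad(k\ge1),
\ee
where $P$ is a product of traces of $Z$ of total degree $J-k$. By \eqref{Qfields}, $Q_p$ annihilates $\mathcal B_J$, and
\be\label{Qaction}
Q_p\ket{\tr(\psi Z^{k-1})P}=\sqrt2\,ig\sin\tfrac p2\;\ket{\tr(WZ^k)P}.
\ee
Let $d$ be the matrix of this map, and let $G_{\mathcal F}$ and $G_{\mathcal B}$ be the Gram matrices of the two bases. On $\mathcal B_J$ the operator $\Delta_p=Q_pQ_p^\dagger$ is then represented by $d\,G_{\mathcal F}^{-1}d^\dagger G_{\mathcal B}$. All loop corrections sit in the Gram matrices.

These have a 't~Hooft expansion. Each order of the correlator $\bra\Omega O'^\dagger e^{-\tau\Delta_p}O\ket\Omega$ is a finite sum of terms $\tau^ke^{-l\tau}$, and $\langle O'|O\rangle$ is the term with $k=l=0$. In the planar limit the correlator factorizes into two-point functions of single traces. By charge conservation each trace pairs only with its own conjugate. The normalized basis states thus become orthogonal and $\Delta_p$ becomes diagonal. For the single trace we obtain
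\be\label{ratio}
\epsilon_J(p)-1=2g^2\sin^2\frac p2\;\frac{\bigl\|\ket{\tr WZ^J}\bigr\|^2}{\bigl\|\ket{\tr\psi Z^{J-1}}\bigr\|^2}\,.
\ee

At each order the norms are trigonometric polynomials in $p/2$. For the term of order $p^2$ we may therefore evaluate them at $p=0$. There the full $SU(2|4)$ symmetry is restored, and both states descend from the half-BPS states $\ket{\tr Z^k}$, which have $H=R_1=k$ to all orders \cite{protected}. We write
\be
G_k=\bigl\|\ket{\tr Z^k}\bigr\|^2 .
\ee

Under the $SU(2)$ that rotates $Z$ into $W$, the state $\ket{\tr Z^{J+1}}$ is a highest weight of spin $(J+1)/2$. Lowering it once gives $(J+1)\ket{\tr WZ^J}$, whose squared norm must be $(J+1)G_{J+1}$.

For the fermion we use the supercharge $q$ of appendix \ref{appQ}, which obeys
\be\label{q}
[q,Z]=\sqrt2\,\psi,\qquad \{q,q^\dagger\}=H+R_1-R_2+R_3+2j .
\ee
Its adjoint annihilates $\ket{\tr Z^J}$, since the image would have $H<R_1$. Hence $q\ket{\tr Z^J}=\sqrt2J\ket{\tr\psi Z^{J-1}}$ has squared norm $2JG_J$.

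The two norms in \eqref{ratio} are thus $G_{J+1}/(J+1)$ and $G_J/J$, and
\be\label{hJ}
\epsilon_J(p)=1+2h_J^2\,p^2+O(p^3),\qquad h_J^2=\frac{g^2}{4}\,\frac{J\,G_{J+1}}{(J+1)\,G_J}\,.
\ee
The dispersion law \eqref{disp} reads $\epsilon=1+2h^2p^2+\ldots$ at small $p$. Comparing with \eqref{largeJ}, we conclude that $h^2=\lim_{J\to\infty}h_J^2$, order by order in $\Lambda$.

\section{Localization}

From now on the model is untwisted. Introduce the complex matrix
\be
\varphi=g\Bigl(\frac{Z+Z^\dagger}{2}-iX_3\Bigr),\qquad \varphi(\tau)=e^{\tau(H-R_1)}\varphi\,e^{-\tau(H-R_1)} .
\ee
The result of \cite{aios}, in the form of eqs.~(4.2)--(4.7) of \cite{aist} with $\phi=i\varphi$, is the following. Up to instanton corrections, and for arbitrary times $\tau_\alpha$,
\be\label{loc}
\Bigl\langle\prod_\alpha\tr\varphi(\tau_\alpha)^{k_\alpha}\Bigr\rangle
=\Bigl\langle\prod_\alpha\tr\bigl(\mathbf 1_n\otimes M-2iL_3\otimes\mathbf 1_{N_2}\bigr)^{k_\alpha}\Bigr\rangle_{\!M}.
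\ee
Here $L_3$ is the $SU(2)$ generator in the $n$-dimensional representation. The eigenvalues $x_1,\ldots,x_{N_2}$ of the hermitian matrix $M$ are distributed with weight
\be\label{measure}
\exp\Bigl[-\frac{N_2}{2\Lambda}\sum_ix_i^2-\sum_{i\ne i'}U(x_i-x_{i'})\Bigr],
\ee
where
\be\label{U}
U(x)=-\frac12\sum_{l=0}^{n-1}\log\frac{[x^2+(2l)^2]\,[x^2+(2l+2)^2]}{[x^2+(2l+1)^2]^2}=\int_0^\infty\frac{dk}{k}\,w(k)\cos kx .
\ee
The second form follows from $\int_0^\infty\frac{dk}k(e^{-bk}-e^{-ck})\cos kx=\frac12\log\frac{x^2+c^2}{x^2+b^2}$. It gives $w=(1-e^{-k})^2\sum_{l<n}e^{-2lk}$, which is \eqref{wn}.

\subsection{Norms from the eigenvalue integral}

Let $\Pi_0$ project onto the states with $H=R_1$. These are spanned by the states $\ket P$ with $P$ a product of traces of $Z$, and they are $SO(3)$ singlets. All other states have $H_{\rm free}-R_1\ge1$.

Let $f$ and $f'$ be real polynomials in the traces of powers of $\varphi$. At infinite time separation their correlator becomes $\bra\Omega f'(\varphi)\,\Pi_0\,f(\varphi)\ket\Omega$. An $SO(3)$ rotation by $\pi$ turns $\varphi$ into $\varphi^\dagger$ and acts trivially on the range of $\Pi_0$. Therefore $\Pi_0f'(\varphi)^\dagger\ket\Omega=\Pi_0f'(\varphi)\ket\Omega$. Equation \eqref{loc} now says that
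\be\label{isom}
f\ \longmapsto\ \Pi_0f(\varphi)\ket\Omega
\ee
is an isometry, when $f$ is measured by its mean square in the eigenvalue integral.

A product $P$ of traces of total degree $k$ is mapped by \eqref{isom} to $(g/2)^k\ket{P(Z)}$ plus states of smaller $R_1$. By induction, the polynomials of degree less than $J$ span all half-BPS states with $R_1<J$. The component of the image of $\tr\varphi^J$ orthogonal to these states is $(g/2)^J\ket{\tr Z^J}$. On the right side of \eqref{loc}, $\tr\varphi^k$ becomes $n\tr M^k$ plus a real combination of lower traces. Hence
\be\label{dist}
\Bigl(\frac g2\Bigr)^{2J}G_J=n^2\min_{\deg f<J}\Bigl\langle\bigl(\tr M^J-f(M)\bigr)^2\Bigr\rangle_{\!M},
\ee
where $f$ runs over invariant polynomials.

\subsection{Derivation of the coupling relation}

At small $\Lambda$ the integral \eqref{measure} is a perturbation of the Gaussian matrix model. In the planar limit its eigenvalues fill one interval $[-a,a]$, with $a^2=4\Lambda+O(\Lambda^2)$. Connected correlators of $k$ traces scale as $N_2^{2-k}$, so the fluctuations of the traces become Gaussian.

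Their covariance follows from linear response. Add a source $\sum_ib(x_i)$ to the exponent of \eqref{measure}. By the saddle point equation, the first order change $f$ of the eigenvalue number density obeys
\be\label{response}
2\,U*f=b+\text{const}\quad\text{on }[-a,a],\qquad \int f=0 .
\ee
Since the endpoints move, $f$ has inverse square root singularities there. We expand $b$ and $f$ in the dual bases
\be\label{bases}
e_r=(-1)^{\lfloor r/2\rfloor}\frac{2}{\sqrt r}\,T_r\Bigl(\frac xa\Bigr),\qquad
f_r=(-1)^{\lfloor r/2\rfloor}\frac{\sqrt r\;T_r(x/a)}{\pi\sqrt{a^2-x^2}},\qquad\int e_rf_s=\delta_{rs},
\ee
where $T_r$ is a Chebyshev polynomial and $r\ge1$. The Fourier transform of $f_r$ is $\sqrt r\,\BJ_r(ak)$ for even $r$ and $i\sqrt r\,\BJ_r(ak)$ for odd $r$. By \eqref{U},
\be\label{A}
A_{rs}\equiv2\int f_r\,(U*f_s)=2\sqrt{rs}\int_0^\infty\frac{dk}k\,w(k)\,\BJ_r(ak)\,\BJ_s(ak)
\ee
if $r-s$ is even, and $A_{rs}=0$ otherwise. For $b=e_s$ the solution of \eqref{response} is $f=\sum_r(A^{-1})_{rs}f_r$. Thus
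\be
\bigl\langle\tr e_r(M)\,\tr e_s(M)\bigr\rangle_{\rm conn}=(A^{-1})_{rs}.
\ee

For Gaussian variables the best approximation in \eqref{dist} is linear in the lower traces, and the minimum is a conditional variance. Conditioning on $\tr e_1,\ldots,\tr e_{J-1}$ deletes the first $J-1$ rows and columns of the inverse covariance $A$. Call the remaining matrix $A^{(J)}$. Since $x^J=\pm\sqrt J(a/2)^Je_J$ plus lower terms, we find
\be\label{GJ}
\Bigl(\frac g2\Bigr)^{2J}G_J=n^2J\Bigl(\frac a2\Bigr)^{2J}c_J,\qquad c_J=\bigl[(A^{(J)})^{-1}\bigr]_{JJ}.
\ee
Inserting this in \eqref{hJ} gives, for every $J\ge1$,
\be\label{finiteJ}
h_J^2=\frac{a^2}{4}\,\frac{c_{J+1}}{c_J}\,.
\ee

To take $J$ large we expand $A$. For $w=1$ the integral \eqref{A} equals $\delta_{rs}$. The remainder $1-w$ decays exponentially and has the moments
\be\label{tl}
t_l=\int_0^\infty\frac{dk\,k^{2l-1}}{(2l-1)!}\,\bigl(1-w(k)\bigr)=2\sum_{i=1}^{2n-1}\frac{(-1)^{i-1}}{i^{2l}}-\frac1{(2n)^{2l}}\,.
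\ee
For even $r-s$, the power series of $\BJ_r\BJ_s$ then gives
\be\label{Aseries}
A_{rs}=\delta_{rs}-\sqrt{rs}\sum_{i\ge0}\frac{(-1)^i}{l}\binom{2l}{i}\binom{2l}{i+r}\,t_l\Bigl(\frac a2\Bigr)^{2l},\qquad 2l=r+s+2i .
\ee
In particular $c_J=1+\binom{2J}{J}t_J\Lambda^J+O(\Lambda^{J+1})$. At any fixed order the ratio $c_{J+1}/c_J$ equals one for large $J$. By the conclusion of section 2,
\be\label{ha}
h=\frac a2\,.
\ee

It remains to relate $a$ to $\Lambda$. The interaction in \eqref{measure} depends only on differences of eigenvalues, so $\tr M$ is exactly Gaussian with variance $\Lambda$. On the other hand $x=\frac a2e_1$, so the same variance is $\frac{a^2}4(A^{-1})_{11}$. With \eqref{ha} this gives $\Lambda=h^2(A^{-1})_{11}$. Only odd indices contribute to this matrix element, and \eqref{main} follows.

Equation \eqref{finiteJ} also contains all wrapping corrections to the twisted energy at order $p^2$. The first is
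\be
h_J^2-h^2=-\binom{2J}{J}t_J\,\Lambda^{J+1}+O(\Lambda^{J+2}).
\ee
It appears when the number of loops reaches the length $J+1$ of the trace, as one expects from the diagrams.

\section{Weak and strong coupling}

By \eqref{Aseries}, $h^2/\Lambda=A_{11}-A_{13}^2+O(h^{12})$ and $A_{13}=\sqrt3\,(-2t_2h^4+30t_3h^6+\ldots)$. Therefore
\be\label{general}
\begin{split}
\frac{h^2}{\Lambda}={}&1-2t_1h^2+12t_2h^4-100t_3h^6+(980t_4-12t_2^2)h^8\\
&-(10584t_5-360t_2t_3)h^{10}+O(h^{12}).
\end{split}
\ee
In the trivial vacuum $t_l=2-4^{-l}$, and this becomes
\be
\frac{h^2}{\Lambda}=1-\frac72h^2+\frac{93}{4}h^4-\frac{3175}{16}h^6+\frac{15289}{8}h^8-\frac{316377}{16}h^{10}+\ldots
\ee
Taking the reciprocal, we obtain
\be\label{sixloop}
\Lambda=h^2+\frac72h^4-11h^6+\frac{1257}{16}h^8-\frac{5487}{8}h^{10}+\frac{427179}{64}h^{12}+O(h^{14}).
\ee
The first four terms are exactly \eqref{fkp}. That result came from direct hamiltonian perturbation theory and played no part in our derivation, which has no adjustable constant. The five-loop and six-loop terms are new.

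Appendix \ref{appan} shows that \eqref{main} defines an analytic function of $h^2$ on $[0,\infty)$ with positive derivative, and that for finite $n$
\be\label{strong}
\frac{h^4}{2n\Lambda}\ \nearrow\ 1\qquad(h\to\infty).
\ee
So the series for $h^2(\Lambda)$ has a nonzero radius of convergence, and it continues to all $\Lambda>0$ without meeting a singularity. At strong coupling $h^2\simeq\sqrt{2n\Lambda}$, which is the power of $\Lambda$ found in \cite{lm}. Equivalently $2h\simeq(8g^2N_2)^{1/4}$. This is the endpoint identified with the radius of the spherical fivebrane in \cite{aist}. The magnon energy tends to $4h|\sin\frac p2|$, the length of a chord of that sphere.

\subsection{Super Yang-Mills on $\R\times S^2$}

For $n\to\infty$ at fixed $\Lambda$ the model becomes maximally supersymmetric Yang-Mills theory on $\R\times S^2$, in its trivial vacuum \cite{s2}. Its function $h$ was computed at two loops in \cite{ay}, up to one undetermined constant. In this limit $w=\tanh\frac k2$, and appendix \ref{appan} evaluates \eqref{main} as
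\be\label{elliptic}
\Lambda=\frac4{\pi^3}\int_0^hdu\;\kappa\,\mathbf K(\kappa)^2,\qquad\kappa=\tanh2\pi u,
\ee
where $\mathbf K(\kappa)$ is the complete elliptic integral of the first kind with modulus $\kappa$. At weak coupling
\be
\Lambda=h^2+\frac{\pi^2}{3}h^4-\frac{11\pi^4}{90}h^6+\ldots,
\ee
in agreement with \eqref{general} for $t_1=\pi^2/6$ and $t_2=7\pi^4/360$. At large $u$ one has $\mathbf K=2\pi u+\log2$ up to exponentially small terms, so that
\be
h=\Bigl(\frac{3\pi\Lambda}{16}\Bigr)^{1/3}-\frac{\log2}{2\pi}+O(\Lambda^{-2/3}).
\ee

\subsection{Two-impurity BMN states}

We now return to the comparison made in \cite{kkp}. On the field theory side we use two established facts. The planar dilatation operator of the $su(2|3)$ sector is a spin chain of the kind considered above \cite{b23}. Its dispersion law is \eqref{disp} with $h^2=\gym^2N/16\pi^2$ \cite{sz,cusp}. The classical relation between the couplings should therefore be replaced by
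\be\label{map}
\frac{\gym^2N}{16\pi^2}=h^2(\Lambda).
\ee
The two theories then have the same magnon energies to all orders. By \cite{b22} they also have the same two-body $su(2|2)$ scattering matrix, up to a scalar factor.

The scalar factors differ, but appendix \ref{appS} shows that their ratio $e^{i\vartheta}$ is strongly constrained. At every order in $h^2$, the phase $\vartheta(p_1,p_2)$ is analytic near $p_1=p_2=0$ and divisible by
\be\label{div}
p_1^2\,p_2^2\,(p_1-p_2).
\ee

Consider the eigenstates built from $\tr(Z^kWZ^{J-k}W)$. At any fixed order and for large enough $J$, their energies are given by
\be\label{bethe}
E=J+2\epsilon(p),\qquad (J+1)\,p=2\pi\nu+\delta(p),
\ee
with an integer mode number $\nu$. The phase $\delta=O(h^2)$ is odd and analytic at $p=0$. This is also derived in appendix \ref{appS}, without assuming integrability.

At fixed $\nu$ we have $p=O(J^{-1})$. By \eqref{div} the phases $\delta$ of the two theories differ by $O(p^5)$, so their momenta differ by $O(J^{-6})$. Since $d\epsilon/dp=O(J^{-1})$, we conclude that
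\be\label{J7}
E_{\rm matrix}-\Delta_{\rm SYM}=O(J^{-7})\qquad\text{at every order in }h^2 .
\ee

The energy shifts themselves start with $16\pi^2\nu^2h^2/J^2$. Any relation between the couplings other than \eqref{map} therefore fails already at order $J^{-2}$. The exponent in \eqref{J7} cannot be improved. The four-loop term $\pi^6\nu^6/J^7$ has a rational coefficient in the matrix model \cite{fkp}, while in the field theory its coefficient is a nonzero rational multiple of $\zeta(3)$ \cite{bes,bmr}.

\section{Discussion}

We have determined the quantum relation between the couplings of plane-wave matrix theory and $\Ncal=4$ Super Yang-Mills to all planar orders. It was suggested in \cite{kkp} that the discarded Kaluza-Klein modes renormalize the mass parameter of the model. Formula \eqref{main} makes this quantitative. The untruncated theory localizes to the Gaussian model, for which $w=1$ and $h^2=\Lambda$. The whole effect of the truncation on the magnon energy is carried by the difference $1-w=2e^{-k}-e^{-2k}$.

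The derivation is perturbative and planar. Our statements at finite coupling concern the analytic continuation of the convergent series, and instantons are not included. We have constrained the scalar factor of the scattering matrix but have not determined it.

The agreement also does not extend to all $SO(6)$ states. The singlet $\tr X_iX_i$ lies outside the $su(2|3)$ sector. Its energy \cite{kkp} is $2+12\Lambda-114\Lambda^2+\ldots=2+12h^2-72h^4+\ldots$, whereas the Konishi dimension is $2+12h^2-48h^4+\ldots$\,.

A natural next step is to treat vacua with fuzzy spheres of several sizes, where the localization integral has one eigenvalue distribution for each size. Through the embeddings of \cite{s2} this would also cover Super Yang-Mills on $\R\times S^3/\mathbb Z_k$.

\appendix

\section{The twisted supercharge}\label{appQ}

Set $Z_4=X_1-iX_2$. Combine the sixteen real fermions into eight canonically normalized complex matrices of definite charges, $\psi_1,\psi_2,\psi_3=\psi$, $\eta_1,\ldots,\eta_4$ and $\xi$. Define
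\be
E_3=e^{ip/2}Z_1Z_2-e^{-ip/2}Z_2Z_1,
\ee
and $E_1,E_2$ by cyclic permutation. We write the supercharge in the conjugated form familiar from Morse theory (compare \cite{cp}), $Q_p=e^{-\Phi}\hat Q\,e^{\Phi}$, with
\begin{align}
\hat Q&=\tr\Bigl[\sqrt2\sum_{A=1}^4\eta_A\frac{\partial}{\partial Z_A^\dagger}+\frac{\xi}{\sqrt2}\frac{\partial}{\partial X_3}+\frac g{\sqrt2}\sum_{A=1}^3\bigl(\psi_A^\dagger E_A+\psi_A[Z_A,Z_4]\bigr)\Bigr],\\
\Phi&=\tr\Bigl[\frac12X_i^2-X_a^2+\frac g2X_3\sum_{A=1}^4[Z_A,Z_A^\dagger]\Bigr].
\end{align}
The relations \eqref{Qfields} can be read off directly. Moreover $\hat Q^2\propto\sum_A\tr E_A[Z_A,Z_4]$ vanishes for every $p$, because $\sum_A[E_A,Z_A]=0$.

At $p=0$, with a suitable choice of fermion phases, this is the supercharge of \eqref{lag} with the stated charges, and \eqref{alg} is part of the $SU(2|4)$ algebra \cite{dsv}. As a check on the normalization, the bosonic potential in $\{Q_0,Q_0^\dagger\}$ is
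\be
\frac12|\nabla\Phi|^2+\frac{g^2}2\sum_{A<B\le4}\bigl|[Z_A,Z_B]\bigr|^2,
\ee
which is the potential of \eqref{lag}. The terms linear in the momenta give the bosonic parts of $-R_1-R_2-R_3-2j$ and of a gauge transformation with parameter $X_3$.

For $p\ne0$ only two kinds of terms in the anticommutator change. The first is $\frac{g^2}2\sum_A|E_A|^2$. The second consists of the Yukawa couplings obtained from $\tr\psi_A^\dagger E_A$ by replacing one $Z_B$ with $\eta_B^\dagger$, together with their conjugates. The charges of $Z_B$ and $\eta_B^\dagger$ differ by a multiple of $(1,1,1)$, which drops out of $\wedge$. Both kinds of terms therefore carry exactly the phases \eqref{phase}.

Modulo $(1,1,1)$, every other vertex either contains at most one pair of opposite charges or has the form $\tr[Z_A,Z_A^\dagger][Z_B,Z_B^\dagger]$. Its phase is one. This establishes \eqref{alg} for all $p$.

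Finally, at $p=0$ we have $[Q_0,Z^\dagger]=\sqrt2\,\eta_1$, where $\eta_1$ has charges $(-\frac12,\frac12,\frac12;-\frac12)$. The rotation that reverses $R_1$, $R_3$ and $j$ maps $Z^\dagger$ to $Z$ and $\eta_1$ to $\psi$, up to a phase. It maps $Q_0$ to the supercharge $q$ of \eqref{q}.

\section{The form of the dispersion law}\label{appdisp}

We follow \cite{b22}. The $su(2|2)$ subalgebra commuting with $H-R_1$ preserves the number of impurities. On one impurity, each generator acts by a $4\times4$ matrix. At each order its entries are Laurent polynomials in $x$ and $y$, where $x^ky^l$ adds $k$ letters $Z$ on the left and $l$ on the right. Invariance under $su(2)\times su(2)$ leaves four functions,
\be
\begin{aligned}
Q^\alpha_a\phi^b&=u_1\delta_a^b\,\chi^\alpha,&\quad Q^\alpha_a\chi^\beta&=u_2\,\varepsilon^{\alpha\beta}\varepsilon_{ab}\phi^b,\\
S^a_\alpha\phi^b&=u_3\,\varepsilon^{ab}\varepsilon_{\alpha\beta}\chi^\beta,&\quad S^a_\alpha\chi^\beta&=u_4\delta_\alpha^\beta\,\phi^a,
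\end{aligned}
\ee
where $\phi^a$ and $\chi^\alpha$ are the bosonic and fermionic impurities.

Let $D(x,y)$ be the matrix by which a relation of the algebra fails on one impurity. The relation holds on traces. Apply it to a trace with three impurities, separated by long strings of very different lengths. This gives
\be
D(x,y)\otimes1\otimes1+1\otimes D(y,z)\otimes1+1\otimes1\otimes D(z,x)=0 .
\ee
Hence $D$ is the unit matrix times a difference $f(x)-f(y)$. By charge conservation, $f$ is a monomial whose degree is the $R_1$ charge of the relation.

The relation for $\{Q,S\}$ is neutral and so holds unchanged. It gives $u_1u_4-u_2u_3=1$ and $\epsilon=u_1u_4+u_2u_3$. The relations for $\{Q,Q\}$ and $\{S,S\}$ have charges $\pm1$, so $u_1u_2=\alpha(x-y)$ and $u_3u_4=\beta(x^{-1}-y^{-1})$. On a plane wave $x/y=e^{ip}$, and
\be
\epsilon^2=1+4u_1u_2u_3u_4=1+16\alpha\beta\sin^2\tfrac p2 .
\ee
This is \eqref{disp} with $h^2=\alpha\beta$.

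\section{Properties of the coupling relation}\label{appan}

Here we take \eqref{main} as the definition of a function $\Lambda$ of $a=2h$.

\paragraph{Analyticity.} We have $0\le1-w\le3e^{-k}$. Parseval's identity for $\partial_\theta e^{iz\sin\theta}$ gives $\sum_{r\ge1}r|\BJ_r(z)|^2\le|z|^2e^{2|{\rm Im}\,z|}$. Hence $A-1$ is a trace class operator on $\ell^2$, holomorphic for $|{\rm Im}\,h|<\frac14$, even in $h$, and zero at $h=0$.

For real $h$ the matrix $A$ is positive definite. This is because $w>0$ and the functions $\sqrt{2r}\,\BJ_r$ of either parity are orthonormal for the measure $dk/k$. By the Fredholm alternative $A$ is invertible. So $\Lambda=h^2+O(h^4)$ is analytic in $h^2$ near $[0,\infty)$.

\paragraph{Monotonicity.} The function $U(x)+\log|x|$ is real analytic and $A$ is invertible. For polynomial $b$, the equation $U*f=b+\text{const}$ on $[-a,a]$ with prescribed $\int f$ therefore has a unique solution $f=F(x)/\sqrt{a^2-x^2}$, with $F$ analytic in $x$ and $a$. Two densities of this form obey
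\be\label{recip}
\int f\,\partial_x(U*\tilde f)+\int\tilde f\,\partial_x(U*f)=\frac{\pi^2}{2a}\bigl[F\tilde F\bigr]_{-a}^{a}.
\ee
The analytic part of $U$ cancels on the left, since its derivative is odd. For the logarithm take $F=T_r(x/a)$ and $\tilde F=T_s(x/a)$. Then $\partial_x(-\log|\cdot|*\tilde f)$ is $\pi/a$ times the Chebyshev polynomial of the second kind of degree $s-1$. Both sides of \eqref{recip} equal $\pi^2/a$ for odd $r+s$ and vanish otherwise.

Let $\mu$ be the solution with constant $U*\mu$ and $\int\mu=1$. Let $\sigma$ vanish at $\pm a$ and have derivative $\sigma'=-\frac a2\sum_r(A^{-1})_{r1}f_r$. Then
\be
U*\sigma'=-\frac x2,\qquad\int\sigma=-\int x\,\sigma'=\Lambda .
\ee
Both $\mu$ and $\sigma$ are even. Near the endpoints write $\mu\simeq\mu_0/\sqrt{a^2-x^2}$ and $\sigma\simeq\sigma_0\sqrt{a^2-x^2}$.

Applying \eqref{recip} to $\mu$ and $\sigma'$ gives $\mu_0\sigma_0=1/2\pi^2$. Next, $U*\sigma+x^2/4$ is constant on the interval, and hence so is $U*\partial_a\sigma$. By uniqueness $\partial_a\sigma=(d\Lambda/da)\,\mu$. At the endpoint this reads $a\sigma_0=\mu_0\,d\Lambda/da$. Combining the two relations,
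\be\label{deriv}
\frac{d\Lambda}{da}=\frac{a}{2\pi^2\mu_0^2}>0 .
\ee

\paragraph{Strong coupling.} The minimum of $y^TAy$ at fixed $y_1$ is $y_1^2/(A^{-1})_{11}$. Take a function $\rho$ supported on $[-a,a]$ with $\int\rho=1$, and write $\rho'=\sum_ry_rf_r$. Then $y_1=-2/a$. After rescaling the interval we obtain
\be
\frac{a^4}{2\Lambda}=\min_\rho\int_0^\infty dz\;z\,a^2w(z/a)\,|\hat\rho(z)|^2,\qquad{\rm supp}\,\rho\subset[-1,1],\quad\int\rho=1 .
\ee
The ratio $w(k)/k^2$ is a product of two decreasing functions, so $a^2w(z/a)$ increases with $a$ to $nz^2$. The minima then increase to the minimum for the limiting weight. To see this, take a weak limit of the minimizers, use lower semicontinuity at each fixed $a$, and apply monotone convergence.

The limiting minimizer is $\rho\propto(1-x^2)^{3/2}$, with $\hat\rho=8\BJ_2(z)/z^2$. Its Euler--Lagrange equation is the $x$-derivative of $\int_0^\infty dz\,\BJ_2(z)\sin zx=2x$, valid for $|x|<1$. The minimum is $64n\int_0^\infty dz\,\BJ_2^2/z=16n$. This proves \eqref{strong}.

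\paragraph{The limit $n\to\infty$.} Now $U=\log\coth\frac{\pi|x|}2$ and $U'=-\pi/\sinh\pi x$. With $\kappa=\tanh\pi a$, the density of constant potential is
\be
\mu(x)=\frac{\pi\cosh\pi a}{2\mathbf K(\kappa)\sqrt{\sinh^2\pi a-\sinh^2\pi x}}\,.
\ee
Indeed, the substitution $s=\tanh\pi y$ makes $\int dy\,U'(x-y)\mu(y)$ proportional to the principal value of $\int_{-\kappa}^\kappa ds\,(\kappa^2-s^2)^{-1/2}/(\tanh\pi x-s)$, which vanishes. The same substitution gives $\int\mu=1$. At the endpoint $\mu_0^2=\pi a/(4\kappa\mathbf K^2)$. Equation \eqref{deriv} becomes $d\Lambda/da=2\kappa\mathbf K^2/\pi^3$, which is \eqref{elliptic}.

\section{Two-magnon scattering at small momenta}\label{appS}

Let $H$ and $\tilde H$ be the hermitian effective hamiltonians of the two theories, with $R_1$ subtracted. We expand both in the parameter $h^2$ of their common dispersion law. Both have the one-loop term $2h^2\sum_k(1-\mathcal P_{k,k+1})$, where $\mathcal P$ is the graded permutation \cite{b23}. All statements below hold order by order in $h^2$.

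Take two identical impurities, $WW$ or $\psi\psi$, on the infinite chain. Their charges prevent mixing with other pairs. Set $P=p_1+p_2$ and $k=(p_2-p_1)/2$, and let $\Psi(x)$ be the wave function of the separation $x\ge1$.

The one-loop eigenvalue equation is a three-term recursion with off-diagonal coefficient proportional to $\cos\frac P2$. For small momenta, the equation $H\Psi=[\epsilon(p_1)+\epsilon(p_2)]\Psi$ with $\Psi(1)=1$ therefore has a unique solution, and each $\Psi(x)$ is analytic in $p_1,p_2$. Beyond the range of the interaction the difference operator is $h^2(\cos\hat k-\cos k)$ times an invertible series, where $e^{i\hat k}$ shifts $x$. In that region
\be
\Psi(x)=\frac{F(k)e^{ikx}-F(-k)e^{-ikx}}{2i\sin k},\qquad S=-\frac{F(-k)}{F(k)} .
\ee
The function $F(k)=e^{-ikx}[\Psi(x+1)-e^{-ik}\Psi(x)]$ is analytic in $k$ and $P$.

\paragraph{Analyticity of $\vartheta$.} The fermions $\psi$ are free at one loop, so $F=1+O(h^2)$ in their channel. Hence $\log(-S_{\psi\psi})$ is analytic and odd in $k$. The symmetry $su(2|2)$ fixes the ratio $S_{WW}/S_{\psi\psi}$ as a function of $p_1$, $p_2$ and $h$ \cite{b22}. Therefore
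\be
e^{i\vartheta}=\tilde S_{WW}/S_{WW}=\tilde S_{\psi\psi}/S_{\psi\psi},
\ee
and $\vartheta$ is analytic and antisymmetric in $p_1,p_2$.

\paragraph{The double zero.} Now use the $WW$ channel. The difference $V=\tilde H-H$ annihilates all one-magnon states, so it acts only at bounded $x$. It commutes with $SU(2)$. It therefore also annihilates $\Psi_0=\cos\frac{Px}2/\cos\frac P2$, the descendant of one magnon of momentum $P$.

At $p_2=0$ uniqueness gives $\Psi=\tilde\Psi=\Psi_0$. At fixed $P$ we thus have
\be
\bra{\tilde\Psi}V\ket\Psi=\bra{\tilde\Psi-\Psi_0}V\ket{\Psi-\Psi_0}=O(p_2^2).
\ee
By summation by parts, the left side equals the flux at large $x$. Up to a numerical factor this flux is
\be
\frac{\epsilon'(p_1)-\epsilon'(p_2)}{\sin^2k}\;\tilde F(k)^*F(k)\,\bigl(1-\tilde S^*S\bigr).
\ee
The same identity within one theory gives $|S|=|\tilde S|=1$. At $p_2=0$ and small $P\ne0$ we have $F=\tilde F=i\tan k\ne0$, and the velocity difference starts with $4h^2\sin P\neq0$. Hence $\vartheta=O(p_2^2)$. Together with analyticity and antisymmetry, this proves that $\vartheta$ is divisible by \eqref{div}.

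\paragraph{Quantization.} On a trace of length $J+2$ one has $P=0$, $k=p$ and $\Psi(x)=\Psi(J+2-x)$. This gives $e^{ip(J+2)}=S_{WW}$. At one loop $F=1-e^{-ip}$. To all orders $F(0)=0$, because $\Psi=1$ is the solution at $p=0$. So $F/(1-e^{-ip})=1+O(h^2)$ is analytic, and $S_{WW}=e^{ip+i\delta(p)}$ with $\delta$ odd and analytic. This is \eqref{bethe}, with $\tilde\delta(p)-\delta(p)=\vartheta(-p,p)$.

\end{document}
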